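\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{enumerate}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\scriptscriptstyle TV}}
\newcommand{\range}[1]{\llbracket 1,#1\rrbracket}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}

\title{A Second-Moment Proof of the Inner Bound for\\ Strong Coordination over Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two nodes, linked by a discrete memoryless channel (DMC), whose actions must be close in total variation to a given i.i.d.\ pair. Obead, Kliewer, and Vellambi gave an inner bound on the rates of common and local randomness that suffice for this task. We give a short, self-contained proof of their full bound. Both nodes select a codeword from one table of exponential random variables, so that the encoder's choice has exactly the desired conditional distribution. The analysis then reduces to the first two moments of a single random variable. It takes one integral, one count of pairs, the Cauchy--Schwarz inequality, and the weak law of large numbers. No covering, packing, binning, or channel simulation theorem is invoked, and the local randomness at the encoder needs no separate argument.
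\end{abstract}

\section{Introduction}

Nodes in a network often have to act in a correlated way although each sees only part of the relevant data. The theory of coordination \cite{CPC10} asks how much communication and randomness this takes. \emph{Empirical} coordination constrains only the joint type of the actions. \emph{Strong} coordination, which is our subject, requires the distribution of the entire action sequences to approach an i.i.d.\ target.

For a noiseless link, Cuff \cite{Cuff13} found the optimal trade-off between communication and common randomness. Vellambi, Kliewer, and Bloch \cite{VKB16} treated line networks and also accounted for the local randomness at every node. For a noisy link, inner bounds were obtained by random binning in \cite{HYBGA17}, in \cite{CLTB18} when the channel signals are coordinated as well, and in \cite{COS19} at finite blocklength. These three works do not bound the local randomness.

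Obead, Kliewer, and Vellambi \cite[Theorem~1]{OKV18} (see also \cite{OVK17}) gave an inner bound for a noisy link that limits the common randomness and both sources of local randomness. Their proof first solves an allied problem in which both action sequences are generated from nested codebooks. It establishes two superposition soft-covering estimates, one for the pair of actions and one to decouple the source from the common randomness. It then applies the packing lemma and inverts the operation of the first node. The resulting encoder and decoder are stochastic, and their randomness is quantified by appeal to a list-size argument from \cite{VKB16} and to the channel simulation theorem of \cite{SV94}. The only other route to these rates that we know of is the longer polar-code construction in \cite{OKV18}.

In this work, we prove the same theorem, stated as Theorem~\ref{thm:main} below, by fixing the source sequence and building the code in the forward direction. The source is then never synthesized, so the allied problem, the second covering estimate, and the inversion all disappear. Both nodes are deterministic functions of their allotted random bits from the start. It remains to bound the ratio of the induced pmf to the target pmf from below by a random variable $Z$, and to check that $Z$ and $Z^2$ both have mean close to one.

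The individual tools are known. Selection by exponential variables is the Poisson functional representation of Li and El Gamal \cite{LEG18}. The matching estimate in Lemma~\ref{lem:first} is the finite case of the Poisson matching lemma of Li and Anantharam \cite{LA21}, and our two selection rules are those of their code for channels with state. The exact matching probability appears, for instance, in \cite{LJMTH21}. Truncated second moments are standard in channel resolvability \cite{Hayashi06,Cuff13}, as is the rounding of probabilities \cite{HV93}. Replacing a random choice by a table of samples is the idea behind Newman's theorem \cite{Newman91}, and Hamdi, Wagner, and G\"und\"uz \cite{HWG24} remove encoder randomness by soft covering in a related problem. Forwarding local randomness to the next node is a rate-transfer argument as in \cite{VKB16}. Our contribution is to combine these tools so that two moments give the whole region. Everything we use from them is proved here.

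Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:problem} states the problem. Section~\ref{sec:joint} contains the code, the proof, and two special cases. Section~\ref{sec:summary} concludes.

\section{Notation}\label{sec:notation}

All alphabets are finite and logarithms are to base two. We write $\range{N}\triangleq\{1,\dots,N\}$, $t^+\triangleq\max\{t,0\}$, and $\mathds{1}(\cdot)$ for an indicator. The $n$-fold product of a pmf $Q$ is $Q^n$. The total variation between two pmfs is $\TV{P-Q}\triangleq\sum_u (Q(u)-P(u))^+$, which is half of their $\ell_1$ distance. A conditional pmf that is otherwise undefined may be chosen arbitrarily. In a minimization, $t/0\triangleq\infty$ and ties are broken by a fixed rule. The symbols $\mathbb P$ and $\E$ refer to the random design of the code.

\section{Problem Definition}\label{sec:problem}

A target pmf $Q_{XY}$ and a DMC $P_{B|A}$ are given. Node $\mathsf X$ observes $X^n\sim Q_X^n$. Both nodes observe the common randomness $J$, and Nodes $\mathsf X$ and $\mathsf Y$ hold local randomness $M_1$ and $M_2$, respectively. For nonnegative rates $(R_o,\rho_1,\rho_2)$, the variables $J,M_1,M_2$ are uniform on $\range{N_0}$, $\range{N_1}$, $\range{N_2}$, where
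\[
N_0\triangleq\lfloor 2^{nR_o}\rfloor,\qquad N_1\triangleq\lfloor 2^{n\rho_1}\rfloor,\qquad N_2\triangleq\lfloor 2^{n\rho_2}\rfloor,
\]
and $X^n,J,M_1,M_2$ are independent.

A code consists of two deterministic maps. Node $\mathsf X$ maps $(X^n,J,M_1)$ to the channel input $A^n$. Node $\mathsf Y$ receives the channel output $B^n$ and maps $(B^n,J,M_2)$ to its actions $Y^n$. Let $\hat P$ be the induced pmf of $(X^n,Y^n)$. As in \cite{OKV18}, we call $(R_o,\rho_1,\rho_2)$ \emph{achievable} if, for every $\epsilon>0$, some code of some length $n$ satisfies
\begin{equation}\label{eq:goal}
\TV{\hat P-Q_{XY}^n}<\epsilon .
\end{equation}

\section{Joint Coordination Channel Coding}\label{sec:joint}

\subsection{Inner Bound: Achievability}

Fix a pmf $P_{XYABC}=P_{AC}P_{X|AC}P_{B|A}P_{Y|BC}$ with $P_{XY}=Q_{XY}$. From now on, $x,c,a,b,y$ denote sequences of length $n$, and $P$ denotes the $n$-fold product of this pmf together with its marginals and conditionals. In the order in which the code produces the variables,
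\begin{equation}\label{eq:factor}
P(x,c,a,b,y)=P(x)\,P(c|x)\,P(a|x,c)\,P(b|a)\,P(y|b,c).
\end{equation}

Fix an integer $L\geq1$, and give each $m\in\range{N_1}$ the \emph{label} $\ell(m)\in\range{L}$ that is congruent to $m$ modulo $L$. The label is the part of $M_1$ that Node $\mathsf Y$ will decode. Each $m$ shares its label with at most $\lceil N_1/L\rceil-1\leq N_1/L$ other values; this holds even if $L>N_1$. The code has the following parts.

\begin{enumerate}[i)]
\item \emph{Tables:} For every $(j,\ell,c)$, draw $T(j,\ell,c)$ from the exponential distribution with mean one. For every $(x,j,m,c)$, draw a channel input $\alpha(x,j,m,c)$ from $P(a|x,c)$. All entries are independent. The tables play the role of a random codebook and will be fixed at the end.

\item \emph{Encoding:} Given $(X^n,J,M_1)=(x,j,m)$, Node $\mathsf X$ selects
\begin{equation}\label{eq:enc}
C_{jm}\triangleq\argmin_{c}\frac{T(j,\ell(m),c)}{P(c|x)}
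\qquad\text{and sends}\qquad
A_{jm}\triangleq\alpha(x,j,m,C_{jm}).
\end{equation}
The dependence of $C_{jm}$ and $A_{jm}$ on $x$ is suppressed.

\item \emph{Decoding:} Given $(B^n,J)=(b,j)$, Node $\mathsf Y$ finds the pair $(\ell,c)$ that minimizes $T(j,\ell,c)/P(c|b)$. We call its second component $\hat C_j(b)$.

\item \emph{Action generation:} For each $(b,c)$, allot to the sequences $y$ disjoint subsets of $\range{N_2}$ of sizes $\lfloor N_2P(y|b,c)\rfloor$, and allot the remaining values arbitrarily. Node $\mathsf Y$ outputs the $y$ that owns $M_2$ in the allotment for $(b,\hat C_j(b))$.
\end{enumerate}

For the analysis, fix $\delta\in(0,1)$. Let $\G$ be the set of tuples $(x,c,a,b,y)$ of positive probability under $P$ that satisfy
\begin{subequations}\label{eq:good}
\begin{align}
L\,P(c|x)&\leq\delta\,P(c|b),\label{eq:G1}\\
P(y|x,c)&\leq\delta N_0L\,P(y|x),\label{eq:G2}\\
P(y|x,c,a)&\leq\delta N_0N_1\,P(y|x),\label{eq:G3}\\
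1/N_2&\leq\delta\,P(y|b,c).\label{eq:G4}
\end{align}
\end{subequations}
For each $(x,y)$ with $P(x,y)>0$, define
\begin{align}
w(c,a,b)&\triangleq(1-\delta)\,\mathds{1}\big((x,c,a,b,y)\in\G\big)\,\frac{P(b|a)P(y|b,c)}{P(y|x)},\label{eq:w}\\
Z(x,y)&\triangleq\frac1{N_0N_1}\sum_{j,m,b}w(C_{jm},A_{jm},b)\,\mathds{1}\big(\hat C_j(b)=C_{jm}\big).\label{eq:Z}
\end{align}
Sums over $(x,y)$ below run over such pairs only. The next three lemmas compare $Z$ with $\hat P/P$ and bound its first two moments.

\subsubsection{Local randomness constraint}
Condition \eqref{eq:G4} makes the rounding in iv) harmless.

\begin{lemma}[Local randomness constraint]\label{lem:lower}
For every realization of the tables, $\hat P(x,y)\geq P(x,y)Z(x,y)$.
\end{lemma}
\begin{proof}
Given $(x,j,m)$, the channel outputs $b$ with probability $P(b|A_{jm})$. Suppose that $\hat C_j(b)=C_{jm}$ and $(x,C_{jm},A_{jm},b,y)\in\G$. By iv) and \eqref{eq:G4}, Node $\mathsf Y$ then outputs $y$ with probability at least
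\[
P(y|b,C_{jm})-1/N_2\geq(1-\delta)P(y|b,C_{jm}).
\]
Summing over these $b$ and averaging over $(j,m)$ gives $\hat P(y|x)\geq P(y|x)Z(x,y)$.
\end{proof}

\subsubsection{Decodability constraint}
Condition \eqref{eq:G1} makes the two nodes select the same codeword, and this gives the first moment.

\begin{lemma}[Decodability constraint]\label{lem:first}
The following hold:
\begin{enumerate}[i)]
\item $\mathbb P[C_{jm}=c]=P(c|x)$ for all $x,j,m,c$, and
\item $\sum_{x,y}P(x,y)\,\E[Z(x,y)]\geq(1-2\delta)P(\G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p,q$ be pmfs on a finite set, let the $T_v$ be independent exponential variables with mean one, and let $p(u)q(u)>0$. The index $u$ minimizes both $T_v/p(v)$ and $T_v/q(v)$ exactly when $T_v\geq s_vT_u$ for all $v$, where $s_v\triangleq\max\{p(v)/p(u),\,q(v)/q(u)\}$. Ties have probability zero. Since $s_u=1$, the event has probability
\begin{equation}\label{eq:race}
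\int_0^\infty e^{-t}\prod_{v\neq u}e^{-ts_v}\,dt=\frac1{\sum_v s_v}\geq\Big(\frac1{p(u)}+\frac1{q(u)}\Big)^{-1}.
\end{equation}
For $q=p$ the middle expression equals $p(u)$, which proves i).

Now let $(x,c,a,b,y)\in\G$. Apply \eqref{eq:race} to the entries $T(j,\cdot,\cdot)$ with $u=(\ell(m),c)$ and
\[
p(\ell,c')=\mathds{1}\big(\ell=\ell(m)\big)P(c'|x),\qquad q(\ell,c')=P(c'|b)/L .
\]
The two minimizers are the selections of Nodes $\mathsf X$ and $\mathsf Y$. Hence, by \eqref{eq:G1},
\[
\mathbb P\big[C_{jm}=\hat C_j(b)=c\big]\geq\frac{P(c|x)}{1+LP(c|x)/P(c|b)}\geq(1-\delta)P(c|x).
\]
This event depends on $T$ only, and $\alpha(x,j,m,c)$ independently equals $a$ with probability $P(a|x,c)$. Therefore
\[
\E[Z(x,y)]\geq(1-\delta)\sum_{c,a,b}P(c|x)P(a|x,c)\,w(c,a,b).
\]
Multiply by $P(x,y)$ and sum over $(x,y)$. By \eqref{eq:factor} and \eqref{eq:w}, the right-hand side becomes $(1-\delta)^2P(\G)$, which proves ii).
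\end{proof}

\subsubsection{Resolvability constraints}
Conditions \eqref{eq:G2} and \eqref{eq:G3} give the second moment. Since we need only an upper bound, the decoder can be ignored.

\begin{lemma}[Resolvability constraints]\label{lem:second}
For every $(x,y)$ with $P(x,y)>0$, we have $\E[Z(x,y)^2]\leq1+2\delta$.
\end{lemma}
\begin{proof}
Let $f(c,a)\triangleq\sum_b w(c,a,b)$, $g(c)\triangleq\sum_aP(a|x,c)f(c,a)$, and $F_{jm}\triangleq f(C_{jm},A_{jm})$. By \eqref{eq:factor} and \eqref{eq:w},
\[
f(c,a)\leq\frac{P(y|x,c,a)}{P(y|x)},\qquad g(c)\leq\frac{P(y|x,c)}{P(y|x)} .
\]
Thus $\E[F_{jm}]=\E[g(C_{jm})]\leq1$ by Lemma~\ref{lem:first}~i). Moreover, $f(c,a)$ vanishes unless \eqref{eq:G3} holds, and $g(c)$ vanishes unless \eqref{eq:G2} holds. Hence $f\leq\delta N_0N_1$ and $g\leq\delta N_0L$ everywhere.

Fix $(j,m)$ and distinguish three kinds of pairs $(j',m')$.
\begin{itemize}
\item If $(j',m')=(j,m)$, then $\E[F_{jm}^2]\leq\delta N_0N_1$.
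\item If $j'=j$, $m'\neq m$, and $\ell(m')=\ell(m)$, then $C_{j'm'}=C_{jm}$, and the two channel inputs are independent given $T$. So $\E[F_{jm}F_{j'm'}]=\E[g(C_{jm})^2]\leq\delta N_0L$. There are at most $N_1/L$ such pairs.
\item Otherwise $F_{jm}$ and $F_{j'm'}$ depend on disjoint sets of table entries, so $\E[F_{jm}F_{j'm'}]\leq1$. There are at most $N_0N_1$ such pairs.
\end{itemize}
Dropping the indicator in \eqref{eq:Z} gives $0\leq Z(x,y)\leq\frac1{N_0N_1}\sum_{j,m}F_{jm}$. Consequently,
\[
\E[Z(x,y)^2]\leq\frac1{N_0N_1}\Big(\delta N_0N_1+\frac{N_1}{L}\,\delta N_0L+N_0N_1\Big)=1+2\delta.\qedhere
\]
\end{proof}

\subsubsection{Achievable rates}
The three lemmas together yield the inner bound.

\begin{theorem}[{\cite[Theorem~1]{OKV18}}]\label{thm:main}
Let $P_{XYABC}=P_{AC}P_{X|AC}P_{B|A}P_{Y|BC}$ have marginal $P_{XY}=Q_{XY}$. Then $(R_o,\rho_1,\rho_2)$ is achievable whenever there are $R_a,R_c\geq0$ with
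\begin{subequations}\label{eq:region}
\begin{align}
R_a+R_o+R_c&>I(XY;AC),\label{eq:R1}\\
R_o+R_c&>I(XY;C),\label{eq:R2}\\
R_a+R_c&>I(X;AC),\label{eq:R3}\\
R_c&>I(X;C),\label{eq:R4}\\
R_c&<I(B;C),\label{eq:R5}\\
\rho_1&>R_a+R_c-I(X;AC),\label{eq:R6}\\
\rho_2&>H(Y|BC).\label{eq:R7}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
For any $n$, $L$, and $\delta$, we have
\begin{align}
\E\big[\TV{\hat P-Q^n_{XY}}\big]
&\stackrel{(a)}{\leq}\sum_{x,y}P(x,y)\,\E\big[(1-Z(x,y))^+\big]\notag\\
&\stackrel{(b)}{\leq}\Big(\sum_{x,y}P(x,y)\,\E\big[1-2Z(x,y)+Z(x,y)^2\big]\Big)^{1/2}\notag\\
&\stackrel{(c)}{\leq}\big(2+2\delta-2(1-2\delta)P(\G)\big)^{1/2}
\leq\sqrt{2P(\G^c)+6\delta},\label{eq:oneshot}
\end{align}
where
\begin{itemize}
\item[($a$)] is Lemma~\ref{lem:lower}, since $Q^n_{XY}(x,y)=P(x,y)$;
\item[($b$)] is the Cauchy--Schwarz inequality;
\item[($c$)] uses Lemmas~\ref{lem:first} and~\ref{lem:second}.
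\end{itemize}

Put $r\triangleq R_c-I(X;C)$, which is positive by \eqref{eq:R4}, and take $L\triangleq\lfloor2^{nr}\rfloor$. When $(x,c,a,b,y)$ is drawn from $P$, the weak law of large numbers gives the following limits in probability:
\begin{subequations}\label{eq:limits}
\begin{alignat}{2}
\frac1n\log\frac{P(c|b)}{P(c|x)}&\to I(B;C)-I(X;C)&&>r,\label{eq:L1}\\
\frac1n\log\frac{P(y|x,c)}{P(y|x)}&\to I(Y;C|X)&&<R_o+r,\label{eq:L2}\\
\frac1n\log\frac{P(y|x,c,a)}{P(y|x)}&\to I(Y;AC|X)&&<R_o+\rho_1,\label{eq:L3}\\
\frac1n\log\frac1{P(y|b,c)}&\to H(Y|BC)&&<\rho_2.\label{eq:L4}
\end{alignat}
\end{subequations}
By the chain rule, the four strict inequalities follow from \eqref{eq:R5}, from \eqref{eq:R2}, from the sum of \eqref{eq:R1} and \eqref{eq:R6}, and from \eqref{eq:R7}, in this order. So for fixed $\delta$, each condition in \eqref{eq:good} holds with probability tending to one, and $P(\G^c)\to0$. Given $\epsilon>0$, choose $\delta<\epsilon^2/6$. For all large $n$ the bound \eqref{eq:oneshot} is below $\epsilon$, and some realization of the tables is then a code that satisfies \eqref{eq:goal}.
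\end{proof}

\begin{remark}
In Theorem~\ref{thm:main}, $R_a$ and $R_c$ are parameters that describe the region; the definition of achievability does not involve them. In the scheme of \cite{OKV18}, $R_c$ is also the rate of the message that Node $\mathsf Y$ decodes, and it has a similar meaning here. For $\gamma>0$, consider the list of pairs $(\ell,c)$ with $T(j,\ell,c)\leq2^{n(I(X;C)+\gamma)}P(c)$. This list does not depend on $x$, and its expected size is at most $2^{n(R_c+\gamma)}$. The minimum in \eqref{eq:enc} is exponential with mean one. By Lemma~\ref{lem:first}~i) and the law of large numbers, the pair selected by Node $\mathsf X$ therefore lies in the list with probability tending to one, on average over $X^n$ and the tables.
\end{remark}

\subsection{Special Cases}

The proof used only that some $r\geq0$ satisfies the four strict inequalities in \eqref{eq:limits}. Taking $r$ just below $I(B;C)-I(X;C)$ shows that a nonnegative triple $(R_o,\rho_1,\rho_2)$ is achievable if
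\begin{equation}\label{eq:reduced}
\begin{aligned}
I(B;C)&>I(X;C), &\qquad R_o+I(B;C)&>I(XY;C),\\
R_o+\rho_1&>I(Y;AC|X), & \rho_2&>H(Y|BC).
\end{aligned}
\end{equation}

\subsubsection{Unlimited local randomness}
For large $\rho_1$ and $\rho_2$, only the first line of \eqref{eq:reduced} remains. This is the point-to-point inner bound of \cite{HYBGA17}.

\subsubsection{No local randomness at Node $\mathsf X$}
Conditions \eqref{eq:R3} and \eqref{eq:R6} force $\rho_1>0$, but \eqref{eq:R3} was never used. If \eqref{eq:reduced} holds with $\rho_1=0$, the same proof gives a code whose channel input is a function of $X^n$ and $J$ alone.

\section{Summary and Concluding Remarks}\label{sec:summary}

We have proved the joint coordination-channel inner bound of \cite{OKV18}, with all three randomness rates, from two moments of one random variable. Decoding enters only the first moment and resolvability only the second, and the source needs no covering at all. The bound \eqref{eq:oneshot} holds at every blocklength, and its derivation does not use the product form of $P$. The tables are of exponential size, so the argument is an existence proof and does not replace the polar construction of \cite{OKV18}. We have not addressed whether the inner bound is tight.

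\end{document}
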